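# The memory of the initial state in the diffusion-annihilation model with arbitrary hopping

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when, and by how much, the long-time density of the reaction $A+A\to\emptyset$ depends on the initial state. The particles hop on $\mathbb Z^d$ with an arbitrary law $p$ and start from an arbitrary translation invariant state. We prove that the ratio of their density to that of coalescing particles tends to $\frac12(1-\mathbb E M^2)$. The quantity $M$ vanishes for every initial state unless $d=1$ and $p$ has a finite second moment. In that case it is a magnetization renormalized by the stationary interface of the dual voter model. The amplitude $1-m^2$ known from the free fermion chain becomes $1-G(m)^2$, where $G$ is the generating function of the number of walls in this interface. We also obtain Arratia's one-half thinning theorem for every random walk, with no moment assumption.

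## 1 Introduction

The domain walls of an Ising chain under zero temperature Glauber dynamics hop to neighbouring bonds and annihilate in pairs [1, 2]. Santos [3] wrote this correspondence as a similarity transformation and applied it to uncorrelated spins of magnetization $m$. The image is a particle state with nearest neighbour correlations. Its density decays as $(1-m^2)/(2\sqrt{\pi t})$, as found by Family and Amar [4], so short range correlations can change an otherwise universal amplitude. Balboni, Rey and Droz [5] saw the same effect in other paired states and asked about more general ones. For nearest neighbour hopping there are results for mixing initial laws [6], Pfaffian formulae [7] and a classification of the continuum entrance laws [8, 9]. All of these use the fact that particles cannot pass each other.

With longer hops the free fermion solution is lost. Lévy flights have been studied by field theory and simulation [10]. The closest rigorous work is that of Arratia [11]. Starting from the full lattice, he showed for a large class of walks that the annihilating density is asymptotically half the coalescing one. For multidimensional walks and for nearest neighbour walks on $\mathbb Z$ he also showed that the rescaled annihilating system is a one-half thinning of the coalescing one. To our knowledge the general walk on $\mathbb Z$ has not been treated, even from the full lattice.

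Here we treat every walk and every translation invariant state. Let $p$ be a probability on $\mathbb Z^d\setminus\{0\}$ whose support generates the group $\mathbb Z^d$. A particle at $x$ hops to $x+r$ at rate $p(r)$, and if that site is occupied both particles disappear. The initial set $A$ has a translation invariant law and is almost surely nonempty. Let $\eta_t$ be the occupied set and $\rho(t)$ its density. Let $\xi_t$ be the coalescing system started from the full lattice and $c(t)$ its density. Our main result is

$$\lim_{t\to\infty}\frac{\rho(t)}{c(t)}=\frac{1-\mathbb E M^2}{2},\tag{1}$$

where **$M=0$ if $d\ge2$, or if $d=1$ and $\sum_r r^2p(r)=\infty$.**

In the remaining case, $d=1$ and $2D=\sum_r r^2p(r)<\infty$, we define $M$ as follows. Introduce stationary spins by choosing $\sigma_0=\pm1$ with a fair coin and requiring $\sigma_{x-1}\sigma_x=-1$ exactly when $x\in A$. Consider the voter model in which $x$ copies $x+r$ at rate $p(r)$, started from a step. Its set of walls, modulo translation, has a limit law $\pi$ on finite sets of odd size [12–14]. Then

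$$M=\sum_C\pi(C)\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\prod_{y\in C}\sigma_{y+j},\qquad \rho(t)\sim\frac{1-\mathbb E M^2}{\sqrt{8\pi Dt}}.\tag{2}$$

We also show that, whenever $M=0$, the rescaled $\eta_t$ is asymptotically a one-half thinning of $\xi_t$.

The paper is organized as follows. Section 2 expresses the observables through the dual voter model. Section 3 shows that a dual cluster with a large boundary forgets the initial state. Section 4 follows the walls of the cluster in one dimension and settles the case of infinite variance. Section 5 computes the amplitude for finite variance, and section 6 contains the conclusions.

Two ideas come from earlier work: the randomization of parity along the boundary of a cluster [11], and the use of time averages to count walls [14]. No symmetry or regularity of $p$ is assumed.

## 2 The duality law for the observables

Attach a Poisson clock of rate $p(r)$ to each pair $(x,r)$. A walker at $x$ hops to $x+r$ when this clock rings. Start one walker at every site. Then $\xi_t$ is the set of occupied sites, and $\eta_t$ is the set of sites holding an odd number of the walkers that started in $A$. Thus $\eta_t\subset\xi_t$, and $\eta_t$ is linear in $A$ under the symmetric difference $\triangle$.

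Let $V_t^W$ be the voter model started from the set $W$, in which a ring of $(x,r)$ makes $x$ copy $x+r$. The ancestral lines $Y^x_u$, $0\le u\le t$, of the sites at time $t$ are coalescing walks with law $p$, and $V_t^W=\{x:Y_t^x\in W\}$. Hence $V_t^W$ is linear in $W$, and $\mathbb E|V_t^W|=|W|$. For finite $W$ put

$$\chi_W(\eta)=(-1)^{|\eta\cap W|},\qquad \Phi_u(W)=\mathbb E\,\chi_W(\eta_u).$$

Counting the walkers that end in $W$ gives the standard dualities [15]

$$\mathbb E\,\chi_W(\eta_{t+u})=\mathbb E\,\Phi_u(V^W_t),\qquad \mathbb P(\xi_t\cap W=\emptyset)=\mathbb P(V_t^W=\emptyset).\tag{3}$$

For symmetric nearest neighbour hopping, $V_t$ is the Glauber chain of [3].

We measure boundaries by

$$b_r(W)=|W\triangle(W+r)|,\qquad B(W)=\sum_rp(r)\,b_r(W).$$

We have $b_{-r}=b_r$ and $b_{r+r'}\le b_r+b_{r'}$. Each unit vector $e_i$ is an integer combination of points in the support of $p$, so

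$$B(W)\ge\kappa\sum_i b_{e_i}(W)\tag{4}$$

for some $\kappa>0$.

Both densities vary slowly. To see this we use the inequality $\mathbb P(x,y\in\xi_t)\le c(t)^2$ for $x\ne y$ [11]. It follows from (3) and Harris's correlation inequality [16], applied to the monotone voter model with initial opinions $+1$ at $x$, $-1$ at $y$ and $0$ elsewhere. Since

$$-c'=\sum_rp(r)\,\mathbb P(0,r\in\xi_t),\qquad -\rho'=2\sum_rp(r)\,\mathbb P(0,r\in\eta_t),$$

we obtain

$$0\le c(t)-c(t+u)\le u\,c(t)^2,\qquad 0\le\rho(t)-\rho(t+u)\le2u\,c(t)^2.\tag{5}$$

Next, surviving clusters are large. Fix $r_0$ with $p(r_0)>0$. A set of at most $N$ sites is erased if its sites, in decreasing order of $x\cdot r_0$, each copy $x+r_0$, and no other ring involves them. This happens within unit time with probability at least $1/K_N=e^{-2N}p(r_0)^N/N!$. Consequently

$$\mathbb P(0<|V_t^{\{0\}}|\le N)\le K_N\,[c(t)-c(t+1)].$$

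As $\mathbb P(|V_t^{\{0\}}|>N)\le1/N$, it follows that $c(t)\to0$. Since $V_t^J$ is the union of the $V_t^{\{x\}}$ with $x\in J$, it also follows from (5) that

$$\mathbb P(0<|V_t^J|\le N)\le K_N|J|\,c(t)^2.\tag{6}$$

Take times $t_k\to\infty$ and finite nonempty sets $J_k$. We assume that either $J_k=\{0\}$ for all $k$, or $B(J_k)/|J_k|\to0$. The quantity we shall compute is

$$\Delta_k=\frac{\mathbb E\,\chi_{J_k}(\eta_{t_k})-\mathbb P(\xi_{t_k}\cap J_k=\emptyset)}{|J_k|\,c(t_k)}.$$

For $J_k=\{0\}$ it equals $1-2\rho(t_k)/c(t_k)$. Since the sequences are arbitrary, we may pass to subsequences freely.

Choose $T_k\to\infty$ so slowly that $T_kc(t_k)\to0$ and, in the second case, $T_kB(J_k)/|J_k|\to0$. Define measures on finite nonempty sets by

$$\mu_k(f)=\frac1{|J_k|c(t_k)T_k}\int_0^{T_k}\mathbb E\big[f(V^{J_k}_{t_k+s});\,V^{J_k}_{t_k+s}\neq\emptyset\big]\,ds.$$

Their mass is at most one. For $J_k=\{0\}$ it tends to one, by (5). Let $Q_u$ be the voter semigroup and let $f$ be bounded, with $f(\emptyset)=0$. From (6) and the Markov property,

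$$\mu_k(|W|\le N)\to0,\qquad |\mu_k(Q_uf)-\mu_k(f)|\le 2u\sup|f|/T_k.\tag{7}$$

By (3), $|J_k|c(t_k)\mu_k(\Phi_u)$ is the average over $s\in[0,T_k]$ of

$$\mathbb E\,\chi_{J_k}(\eta_{t_k+s+u})-\mathbb P(\xi_{t_k+s}\cap J_k=\emptyset).$$

For $J_k=\{0\}$, (5) controls the dependence on $s$ and $u$. In the second case, each term changes only when a particle hops into or out of $J_k$, so its time derivative is at most $2c(t_k)B(J_k)$ in modulus. In both cases, for every fixed $u$,

$$\Delta_k=\mu_k(\Phi_u)+o(1).\tag{8}$$

## 3 The loss of parity at large boundaries

We now prove that, for every $p$ and $A$,

$$\lim_{K\to\infty}\ \sup_{W:\,B(W)\ge K}|\Phi_2(W)|=0.\tag{9}$$

A subscript $A$ will denote conditioning on the initial state.

We first check that the stationary field $q(x)=\mathbb P_A(x\in\eta_1)$ is almost surely positive. Let $\Sigma$ be the semigroup generated by $0$ and the support of $p$. Since $\Sigma-\Sigma=\mathbb Z^d$, the set $-\Sigma$ contains a translate of every finite box. By stationarity, the probability that $A$ misses $-\Sigma$ is at most the probability that it misses any given box, and so is zero.

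Take a shortest path of allowed hops from $A$ to $0$. Only its first site belongs to $A$. With positive probability its clocks ring in order before time 1 and no other ring involves its sites. Hence $q(0)>0$.

Fix $W$ and write $B=B(W)$. Let $w(x)$ be the sum of $p(r)$ over those $r$ for which exactly one of $x,x+r$ lies in $W$. Then $0\le w\le1$ and $\sum_xw(x)=B$. The observable $\chi_W$ changes sign at rate $R(\eta)=\sum_{x\in\eta}w(x)$. Thus $F(t)=\mathbb E_A\chi_W(\eta_t)$ satisfies

$$F'(t)=-2\,\mathbb E_AR(\eta_t)\,F(t)-2\,\mathrm{Cov}_A\big(R(\eta_t),\chi_W(\eta_t)\big).\tag{10}$$

To bound the covariance we use the Poincaré inequality for Poisson processes [17]. It states that the variance of a functional is at most the integral, against the intensity, of the mean square change caused by adding one point.

An extra ring of $(x,r)$ at time $s$ either does nothing or replaces $\eta_s$ by $\eta_s\triangle\{x,x+r\}$. By linearity, $\eta_t$ then changes only at the positions $X,X'$ of the walkers that leave $x$ and $x+r$ at time $s$. The squared change in $R(\eta_t)$ is at most $2w(X)^2+2w(X')^2$. Summing over $x$ and $r$ and integrating over $s$ gives

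$$\mathrm{Var}_A\,R(\eta_t)\le4t\sum_xw(x)^2\le4tB.\tag{11}$$

A site takes part in no ring during a unit time with probability $e^{-2}$. For $1\le t\le2$ we therefore have $\mathbb E_AR(\eta_t)\ge e^{-2}\sum_xw(x)q(x)$.

Fix $\delta>0$. By Markov's inequality, the sites with $q(x)<\delta$ carry more than half the weight $B$ with probability at most $2\mathbb P(q(0)<\delta)$. Outside this event, $\mathbb E_AR(\eta_t)\ge\gamma:=e^{-2}\delta B/2$ on $[1,2]$. Integrating (10) over this interval and using (11), we find

$$|\Phi_2(W)|\le2\,\mathbb P(q(0)<\delta)+e^{-2\gamma}+\frac{\sqrt{8B}}{\gamma}.$$

Letting $B\to\infty$ and then $\delta\to0$ proves (9).

By (8) and (9), we shall have $\Delta_k\to0$ as soon as

$$\mu_k(B\le K)\to0\quad\text{for every }K.\tag{12}$$

In two cases a bound on $B(W)$ bounds $|W|$, so that (12) follows from (7).

If $d\ge2$ and $B(W)\le K$, then by (4) the projection of $W$ along each axis has at most $K/\kappa$ points. Hence $|W|\le(K/\kappa)^d$.

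If $d=1$ and $B(W)\le K$, then by (4) the set $W$ contains an interval of length $L\ge\kappa|W|/K$. Each residue class modulo $r$ that meets $W$ contributes to $b_r(W)$, so $K\ge\sum_rp(r)\min(|r|,L)$. This bounds $L$ when $\sum_r|r|p(r)=\infty$.

From now on, $d=1$ and $\sum_r|r|p(r)<\infty$.

## 4 The evolution law for the domain walls

Let $\partial W$ be the set of $y$ such that exactly one of $y,y+1$ lies in $W$, and put $b=b_1=|\partial W|$. The walls of the voter model form a Markov chain $S_u^S$ on finite sets, where $S$ is the initial set of walls. The jump rate is $B\le b\sum_r|r|p(r)$, and a jump changes $b$ by at most two, so the chain does not explode. It preserves the parity of the number of walls, and

$$S_u^{S\triangle S'}=S_u^S\triangle S_u^{S'}.\tag{13}$$

An even set of walls dies out almost surely, because it bounds a finite $W$ and $c(t)\to0$.

We call a nonempty set of walls modulo translation a *shape*, and the shape with one wall the *step*. The step can be reached from every odd shape. Indeed, suppose that the far left is occupied. If $p(r_0)>0$ for some $r_0>0$, one can erase the rightmost occupied site repeatedly. Otherwise one can fill the leftmost vacant site repeatedly.

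The walls of a large cluster move far apart, so we allow infinite gaps between them. A finite nonempty $W$ is determined, up to translation, by its vector of gaps. We regard this vector as a point of the countable, locally compact space

$$\mathcal X=\bigsqcup_{j=2,4,\dots}(\mathbb N\cup\{\infty\})^{j-1}.$$

The infinite gaps cut a point $g\in\mathcal X$ into an ordered list of shapes $C_1,\dots,C_l$, which we call blocks. The number $\ell(g)$ of odd blocks is even. We extend $Q_u$ to $\mathcal X$ by letting the blocks evolve independently and deleting those that die.

This extension is continuous. Suppose that finite sets $W$ approach $g$. Eventually $\partial W=\bigcup_i(C_i+z_i)$, with $z_{i+1}-z_i\to\infty$. By (13), the walls at time $u$ are the symmetric difference of the sets $S_u^{C_i+z_i}$. The clocks are independent and identically distributed in space, so their shifts are mixing of all orders. Hence

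$$\big(S_u^{C_i+z_i}-z_i\big)_{i\le l}\ \longrightarrow\ \text{independent copies of }S_u^{C_1},\dots,S_u^{C_l}.\tag{14}$$

The convergence is in total variation, since these variables take countably many values. Finite sets are dense in $\mathcal X$, so $Q_uf$ is continuous whenever $f$ is continuous with compact support.

Along a subsequence, $\mu_k$ converges vaguely to a measure $\mu$ on $\mathcal X$ of mass at most one. The size $|W|$ is the sum of the first, third, fifth, … gaps. This sum is finite when $\ell=0$, and the set where it is at most $N$ is open. By (7), $\mu$ is therefore carried by $\{\ell\ge2\}$.

For continuous $f\ge0$ with compact support, (7) also gives

$$\mu(Q_uf)\le\liminf_k\mu_k(Q_uf)=\mu(f).$$

Thus $\mu Q_u\le\mu$. Points with $\ell\ge2$ never die, so both sides have the same mass and $\mu Q_u=\mu$. We conclude that **the first and the last odd block each have, under $\mu$, a distribution that is invariant for the chain of odd shapes.** If $\mu\ne0$, this distribution charges the step, which is then positive recurrent.

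We now show that this is impossible when $\sum_r r^2p(r)=\infty$. Non-tightness of the interface was proved in [13] when a moment of some order below two is infinite. We need the borderline cases too, and give a direct argument.

Let $Z$ be the difference of two independent walks. It jumps by $r$ at rate $p(r)+p(-r)$. Let $\tau$ be its hitting time of $0$. For integers $z\ge2$ put

$$v(z)=\sum_rp(r)\min(r^2,z^2),\qquad s=\frac{z^2}{36\,v(z)},\qquad h=\lfloor z/2\rfloor\ge z/3.$$

Split $Z$ into its jumps longer than $z$ and an independent martingale $Z'$ made of the other jumps. A union bound on the long jumps and Kolmogorov's inequality for $Z'$ give

$$\mathbb P_h\big(Z\text{ leaves }(0,z)\text{ by time }s\big)\le18\,s\,v(z)/z^2=\tfrac12.\tag{15}$$

The mean number of long jumps by time $s$ is at most $1/18$. By Doob's inequality, $\mathbb E\sup_{u\le s}|Z'_u|\le2\sqrt{2sv(z)}<z/2$. Between two long jumps the walk visits at most $1+2\sup|Z'|$ sites. Its mean range up to time $s$ is thus at most $\frac{19}{18}(1+z)\le2z$. By translation invariance and the symmetry of $Z$, this range is also a second moment:

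$$\mathbb E|V_s^{\{z\}}|^2=\sum_y\mathbb P_y(\tau\le s)\le2z.\tag{16}$$

Start the voter model from $(-\infty,0]\cup\{z\}$, and let $\theta$ be the time it takes to become a step. Let $\mathcal N$ count the sites $x$ whose ancestral lines from time $s$ satisfy

$$Y^x_s=z,\qquad 0<Y^x_u-Y_u^{x-h}<z\quad\text{for all }u\le s.$$

For such an $x$, the line of $x-h$ ends on a vacant site and that of $x$ ends on an occupied one. Throughout the time interval there is then a vacant site to the left of an occupied one, so $\theta\ge s$.

Translation invariance and (15) give $\mathbb E\mathcal N\ge\frac12$. Since $\mathcal N\le|V_s^{\{z\}}|$, (16) gives $\mathbb E\mathcal N^2\le2z$. By the Cauchy–Schwarz inequality, $\mathbb P(\mathcal N>0)\ge1/(8z)$, and so

$$\mathbb E\,\theta\ge\frac{z}{288\,v(z)}.\tag{17}$$

By reflection and exchange of the two opinions, the same bound holds from $(-\infty,0]\setminus\{1-z\}$.

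The step $(-\infty,0]$ jumps to one of these two configurations at total rate $\bar p(z)=\sum_{|r|\ge z}p(r)$. Since $v(z)-v(z-1)=(2z-1)\bar p(z)$, the mean return time to the step is at least a positive constant times

$$\sum_{z\ge2}\frac{z\,\bar p(z)}{v(z)}\ \ge\ \frac12\sum_{z\ge2}\frac{v(z)-v(z-1)}{v(z)}.$$

By the Abel–Dini theorem the last series diverges when $v(z)\to\infty$, that is, when the second moment is infinite.

In that case $\mu=0$. The sets $\{b\le n\}$ are compact in $\mathcal X$, so $\mu_k(b\le n)\to0$, and (12) follows from (4). We have now proved that $\Delta_k\to0$ in all cases except that of finite variance on $\mathbb Z$.

## 5 The calculation of the amplitude

Let $2D=\sum_rr^2p(r)<\infty$. We first need two facts about $Z$. Put $\psi(k)=2\sum_rp(r)(1-\cos kr)$. Then $\psi(k)\sim2Dk^2$ at the origin, and $\psi(k)/k^2$ is bounded away from zero on $[-\pi,\pi]$. The Markov property gives

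$$\mathbb E_xe^{-\lambda\tau}=\frac{g_\lambda(x)}{g_\lambda(0)},\qquad g_\lambda(x)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\cos kx}{\lambda+\psi(k)}\,dk.$$

As $\lambda\to0$ we have $g_\lambda(0)\sim(8D\lambda)^{-1/2}$. Karamata's Tauberian theorem, applied to the monotone function $\mathbb P_r(\tau>t)$, yields

$$\mathbb P_r(\tau>t)\sim\frac{a(r)}{\sqrt{2\pi Dt}},\qquad a(r)=\frac{2D}{\pi}\int_{-\pi}^\pi\frac{1-\cos kr}{\psi(k)}\,dk.\tag{18}$$

Rescaling $k$ shows that $a(r)/r\to1$ as $r\to\infty$.

For $x=\lfloor\delta\sqrt t\rfloor$, dominated convergence gives $\mathbb E_xe^{-\lambda\tau/t}\to e^{-\delta\sqrt{\lambda/2D}}$. Hence

$$\mathbb P_x(\tau>t)\to e(\delta):=\mathrm{erf}\big(\delta/\sqrt{8D}\big).$$

By Donsker's theorem, the probability that $Z$ stays positive up to time $t$ has the same limit. Two walkers at distance $x$ therefore exchange order without coalescing with probability tending to zero.

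This gives a lower bound on $c(t)$. Follow the walkers from $0,x,\dots,nx$. With probability tending to one they remain weakly ordered at time $t$, so their mean number of distinct positions tends to $1+ne(\delta)$. By Chebyshev's inequality, each is within $K\sqrt t$ of its mean position except with probability $2D/K^2$. Counting the points of $\xi_t$ in the resulting interval gives

$$n\,e(\delta)\le(n\delta+2K)\liminf_t\sqrt t\,c(t)+2D(n+1)/K^2.$$

Divide by $n$, and let $n\to\infty$, $K\to\infty$ and $\delta\to0$ in this order. We obtain

$$\liminf_t\sqrt{2\pi Dt}\;c(t)\ge1.\tag{19}$$

We can now identify the limit $\mu$. Translation invariance gives $\mathbb E\,b_r(V_t^{\{0\}})=2\mathbb P_r(\tau>t)$, and $b_r$ is subadditive under unions. Thus

$$\mu_k(b_r)\le\frac{2a(r)+o(1)}{\sqrt{2\pi Dt_k}\;c(t_k)}\le2a(r)+o(1).\tag{20}$$

With $r=1$ this shows that the $\mu_k$ are tight on $\mathcal X$, so they converge weakly.

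Take $J_k=\{0\}$ for the moment. Then $\mu$ is a probability. By section 4 the step is positive recurrent, and the shape of $S^{\{0\}}_u$ converges in law to some $\pi$. For any odd $S$, the even set $S\triangle\{0\}$ dies out. By (13), $S_u^S=S_u^{\{0\}}$ eventually, so $\pi$ is the only invariant law.

The function $b_r$ extends continuously to $\mathcal X$ as a sum over blocks. Each odd block contributes at least $r$, one for each residue class. Fatou's lemma gives

$$2r\le r\,\mu(\ell)\le\liminf_k\mu_k(b_r).$$

Comparing this with (19) and (20), and letting $r\to\infty$, we find

$$c(t)\sim(2\pi Dt)^{-1/2},\qquad \ell=2\quad\mu\text{-almost surely}.\tag{21}$$

The first statement is known for centred walks [6, 18]. The first and last odd blocks both have law $\pi$, so (20) with $r=1$ also gives

$$\sum_C\pi(C)|C|\le a(1).\tag{22}$$

It remains to evaluate $\Phi_u$, for either choice of $J_k$. Write $\sigma(S)=\prod_{y\in S}\sigma_y$. Then $\chi_W(A)=\sigma(\partial W)$, and (3) becomes $\Phi_u(W)=\mathbb E\,\sigma(S_u^{\partial W})$. Let $U$ be the shift on $L^2$ of the spin law, and let $\Pi$ be the projection onto the invariant functions. By the mean ergodic theorem, (2) reads $M=\sum_C\pi(C)\,\Pi\sigma(C)$.

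Put $f_u^C=\mathbb E[\sigma(S_u^C)\mid\sigma]$. We claim that in $L^2$, as $u\to\infty$,

$$f_u^C\to1\quad(|C|\text{ even}),\qquad f_u^C\to M\quad(|C|\text{ odd}).\tag{23}$$

The even case holds because even sets die out. In the odd case it suffices, by (13), to treat $f_u=f_u^{\{0\}}$.

While the shape is the step, the wall moves one site to the left at rate $\sum_{r>0}p(r)$ and one site to the right at rate $\sum_{r<0}p(r)$. Condition on the history of the shape and on the displacements at all other jumps. The numbers of left and right moves are then independent Poisson variables. Their means add up to the time spent in the step, which tends to infinity. The laws of $S^{\{0\}}_u$ and $S^{\{0\}}_u+1$ therefore merge in total variation, and $\|f_u-Uf_u\|\to0$.

Let $\mathcal A_n=\frac1n\sum_{j<n}U^j$. For fixed $n$ we get $\|f_u-\mathcal A_nf_u\|\to0$. Since $U\Pi=\Pi$ and the law of the shape converges to $\pi$,

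$$\limsup_{u\to\infty}\|f_u-M\|\le\sum_C\pi(C)\,\|\mathcal A_n\sigma(C)-\Pi\sigma(C)\|.$$

The right side tends to zero as $n\to\infty$, which proves (23).

Let finite sets $W$ approach $g=(C_1,\dots,C_l)$. By (13) and (14),

$$\Phi_u(W)-\mathbb E\prod_iU^{z_i}f_u^{C_i}\to0.$$

All the factors are bounded by one, and $UM=M$. Hence

$$\limsup_{W\to g}\big|\Phi_u(W)-\mathbb E M^{\ell(g)}\big|\le\varepsilon_u(g):=\min\Big(2,\sum_i\big\|f_u^{C_i}-M^{|C_i|\bmod2}\big\|\Big).$$

Skorokhod's representation of the weak convergence $\mu_k\to\mu$, together with Fatou's lemma, gives

$$\limsup_k\Big|\mu_k(\Phi_u)-\int\mathbb EM^{\ell}\,d\mu\Big|\le\mu(\varepsilon_u).$$

By (23), $\mu(\varepsilon_u)\to0$ as $u\to\infty$. Combining this with (8), we arrive at

$$\Delta_k\to\int\mathbb E M^{\ell(g)}\,\mu(dg).\tag{24}$$

For $J_k=\{0\}$ the right side is $\mathbb EM^2$, by (21). **This completes the proof of (1) and (2).**

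The amplitude in (2) never vanishes. Indeed $\pi$ charges the step, and $|\Pi\sigma_0|=1$ would force $A$ to be empty, so $|M|<1$ almost surely.

If $M=0$, then (24) gives $\Delta_k\to0$ for both choices of $J_k$, because $\ell\ge2$. With sections 3 and 4, this shows in every dimension that

$$\mathbb E\,\chi_J(\eta_t)-\mathbb P(\xi_t\cap J=\emptyset)=o\big(|J|c(t)\big)\quad\text{if }M=0\text{ and }B(J)=o(|J|).\tag{25}$$

Let $\tilde\xi_t$ keep each particle of $\xi_t$ independently with probability $\frac12$. Then $\mathbb E\chi_J(\tilde\xi_t)=\mathbb P(\xi_t\cap J=\emptyset)$. Apply (25) to all unions of a finite family of disjoint boxes, dilated by $c(t)^{-1/d}$. By Fourier inversion, the parities of the box counts have asymptotically the same joint law for $\eta_t$ and $\tilde\xi_t$.

A box of volume $\epsilon/c(t)$ holds two particles of $\xi_t$ with probability $O(\epsilon^2)$. On a fine grid, parities and counts therefore agree with high probability. The rescaled processes $\eta_t$ and $\tilde\xi_t$ thus have the same limit points, which is the thinning theorem.

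We finish with two initial states. For the full lattice the spins alternate, and their law is ergodic and symmetric. Every odd product of spins then averages to zero. Hence $M=0$, and the ratio $\frac12$ and the thinning hold for every $p$.

For the state of [3], the spins are independent with mean $m$, where $|m|<1$, up to a global sign. Then $M=\pm G(m)$ and

$$\rho(t)\sim\frac{1-G(m)^2}{\sqrt{8\pi Dt}},\qquad G(m)=\sum_C\pi(C)\,m^{|C|}.\tag{26}$$

All the $|C|$ are odd, so Jensen's inequality and (22) give

$$|m|^{a(1)}\le|G(m)|\le|m|.\tag{27}$$

For $m\neq0$ the upper bound is strict as soon as hops longer than one occur, since $\pi$ then charges shapes other than the step. For example, $p(\pm1)=p(\pm2)=\frac14$ gives $\psi(k)=(1-\cos k)(3+2\cos k)$ and $a(1)=\sqrt5$. For symmetric nearest neighbour hopping, $G(m)=m$ and $D=\frac12$, and (26) reduces to the result of [3, 4]. Table 1 collects the cases.

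| Hopping law | Boundary of a surviving dual cluster | $\lim\rho/c$ |
|---|---|---|
| $d\ge2$, any $p$ | diverges | $\frac12$ |
| $d=1$, infinite second moment | diverges | $\frac12$ |
| $d=1$, finite second moment | two tight interfaces | $\frac12(1-\mathbb EM^2)$ |
| $d=1$, nearest neighbour | two walls | $\frac12\big(1-\mathbb E(\Pi\sigma_0)^2\big)$ |

*Table 1. The limiting density ratio for an arbitrary translation invariant initial state. The middle column refers to the time-averaged measures $\mu_k$.*

## 6 Conclusions

We have studied diffusion-annihilation with an arbitrary hopping law and an arbitrary translation invariant initial state. The results are as follows.

(i) The long-time amplitude can depend on the initial state if and only if the lattice is one-dimensional and the hops have a finite second moment. Free fermions are not needed for the effect, since by (27) it occurs for every such law. Any divergence of the second moment, however slow, removes it.

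(ii) When the dependence is present, it is given by (2). The magnetization is replaced by an average of odd spin products over the stationary voter interface. Longer hops strictly weaken the memory of the state of [3], but with finite variance they never erase it.

(iii) Whenever $M=0$, the annihilating system is asymptotically a one-half thinning of the coalescing one. This includes the full lattice for every random walk.

The proof gives no rate of convergence in (1), and it does not identify the limiting point process when $M\ne0$.

## References

[1] R. J. Glauber, J. Math. Phys. **4**, 294 (1963).

[2] Z. Rácz, Phys. Rev. Lett. **55**, 1707 (1985).

[3] J. E. Santos, *The duality relation between Glauber dynamics and the diffusion-annihilation model as a similarity transformation*, J. Phys. A **30**, 3249 (1997).

[4] F. Family and J. G. Amar, J. Stat. Phys. **65**, 1235 (1991).

[5] D. Balboni, P.-A. Rey and M. Droz, Phys. Rev. E **52**, 6220 (1995).

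[6] M. Bramson and D. Griffeath, Ann. Probab. **8**, 183 (1980).

[7] B. Garrod, M. Poplavskyi, R. Tribe and O. Zaboronski, Ann. Henri Poincaré **19**, 3635 (2018).

[8] M. Hammer, M. Ortgiese and F. Völlering, Stoch. Proc. Appl. **134**, 240 (2021).

[9] R. Tribe and O. Zaboronski, arXiv:2602.16509 (2026).

[10] H. Hinrichsen and M. Howard, Eur. Phys. J. B **7**, 635 (1999); D. C. Vernon, Phys. Rev. E **68**, 041103 (2003).

[11] R. Arratia, Ann. Probab. **9**, 909 (1981).

[12] J. T. Cox and R. Durrett, Bernoulli **1**, 343 (1995).

[13] S. Belhaouari, T. Mountford and G. Valle, Proc. London Math. Soc. **94**, 421 (2007).

[14] A. Sturm and J. M. Swart, Electron. Commun. Probab. **13**, 165 (2008).

[15] D. Griffeath, *Additive and Cancellative Interacting Particle Systems*, Lecture Notes in Mathematics 724 (Springer, 1979).

[16] T. E. Harris, Ann. Probab. **5**, 451 (1977).

[17] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), chapter 18.

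[18] C. M. Newman, K. Ravishankar and R. Sun, Electron. J. Probab. **10**, 21 (2005).
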